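\documentclass[12pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\etab}{\widetilde{\eta}}
\newcommand{\tga}{\widetilde{\gamma}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tPhi}{\widetilde{\Phi}}
\newcommand{\mcut}{M^{\mathrm{cut}}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\UF}{\mathcal{U}_{\mathrm{Fred}}}
\DeclareMathOperator{\Gr}{Gr}
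\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[$\eta$--invariant, reflection, and spectral flow]
{The $\eta$--invariant, reflection, and spectral flow:
a short proof of the Kirk--Lesch gluing formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kirk and Lesch determined the integer in the gluing formula for the
$\eta$--invariant of a Dirac operator, both as a spectral flow and as a Maslov
triple index. We give a short proof of their theorem for all boundary conditions
in the self--adjoint Fredholm Grassmannian. The exponentiated gluing defect is a
Fredholm determinant, and reflection in the separating hypersurface shows that
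this determinant is its own inverse. Continuity does the rest. The argument needs
no heat kernel, variation formula, $\zeta$--determinant or adiabatic limit, and
it assumes no earlier gluing formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Although the $\eta$--invariant of Atiyah, Patodi and Singer \cite{APS} is not
local, it can be computed by cutting a manifold into pieces. Proofs of this fact
were given by Bunke \cite{Bu}, Dai and Freed \cite{DF}, M\"uller \cite{Mu},
Br\"uning and Lesch \cite{BL}, and Wojciechowski \cite{Wo}, among others; see
\cite{MP} for a survey. Most of them yield an identity in $\R/\Z$. Bunke's
formula includes the integer, as an index built from auxiliary choices. Kirk and
Lesch \cite{KL} found an intrinsic expression for the integer in terms of
Calder\'on projectors. Later Loya and Park \cite{LP} treated the
$\eta$--invariant together with the $\zeta$--determinant.

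Let $D_P$ denote a Dirac operator with the boundary condition given by a
projection $P$, let $\Gr(A)$ be the self--adjoint Fredholm Grassmannian
(Definition \ref{grass}), and put $\etab=(\eta+\dim\ker)/2$. The purpose of this
article is to give a simple proof of the main theorem of \cite{KL}.

\begin{maintheorem}[Kirk--Lesch]
Let $M=M^+\cup_NM^-$ be a closed manifold, and let $D$ be a Dirac operator on $M$
which has the product form $\gamma(\frac{d}{dx}+A)$ near $N$. Denote the
Calder\'on projectors of the two sides by $P_{M^\pm}$. For every $P\in\Gr(A)$
and every norm continuous path $P_t$ in $\Gr(A)$ with $P_0=P$ and $P_1=P_{M^+}$,
\begin{align}
\etab(D,M)&-\etab(D_P,M^+)-\etab(D_{I-P},M^-)\notag\\
 &=\SF(D_{P_t},M^+)_{t\in[0,1]}+\SF(D_{I-P_t},M^-)_{t\in[0,1]}\label{main1}\\
 &=-\tau_\mu(I-P_{M^-},P,P_{M^+}).\label{main2}
\end{align}
In particular $\etab(D,M)=\etab(D_{P_{M^+}},M^+)+\etab(D_{I-P_{M^+}},M^-)$.
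\end{maintheorem}

Here $\SF$ is the spectral flow and $\tau_\mu$ is the triple index of \cite{KL},
whose definition is recalled in Section \ref{sec6}.

The proof in \cite{KL} rests on three substantial results: the
Br\"uning--Lesch variation theorem \cite{BL}, the Scott--Wojciechowski formula
for $\zeta$--determinants \cite{SW}, and the smooth dependence of $\etab$ mod
$\Z$ on the boundary condition, which is taken from Grubb's trace expansions
\cite{Gr}. The method of Bunke, simplified by Dai and Freed, is technically
lighter. It concerns boundary conditions of Atiyah--Patodi--Singer type, however,
and it reassembles the manifold in order to reduce to a calculation on a
cylinder.

We replace this analysis by one observation. Let $D_0$ and $D_1$ be the cut and
the uncut operator, and let $\delta=\etab(D_1)-\etab(D_0)$. There is a function
$w:\R\to U(1)$ with $w(-\lambda)=\overline{w(\lambda)}$ such that
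\[
 e^{2\pi i\delta}=\det\bigl(w(\sigma D_0)^*\,w(\sigma D_1)\bigr)
 \qquad\text{for all }0<\sigma\le1 .
\]
As $\sigma\to0$, the difference between this unitary and the identity
concentrates near $N$. There the reflection $u(x)\mapsto\gamma u(-x)$ reverses
the sign of both operators. Hence the determinant equals its complex conjugate,
and $2\delta\in\Z$. Since $\delta$ is continuous apart from the jumps counted by
the spectral flow, it must equal the spectral flow. The argument treats all
$P\in\Gr(A)$ at once, and no $\eta$--invariant is ever differentiated.

We have not found this determinant argument (Proposition \ref{half}) in the
literature, but its ingredients are known. The reflection was used on a finite
cylinder by Lesch and Wojciechowski \cite[Lemma 2.5]{LW} and in
\cite[Sec.~7]{KL}, and a symmetry of the cutting problem also enters \cite{BL}.
Localization by finite propagation speed is the method of \cite{CGT}, and Bunke
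used finite propagation in the gluing problem. The unitary $w(D)$ is a form of
the exponential map of \cite{AS}; compare \cite{Wa}. The path of boundary
conditions in Section \ref{sec4} is due to Br\"uning and Lesch, following Vishik
\cite{Vi}, and Kirk and Lesch observed that its kernel has constant dimension if
one starts from the Calder\'on projector. Lemma \ref{sfwind} is a case of
Nicolaescu's theorem \cite{Ni} in the form of \cite[Sec.~7]{KL}. We prove what we
need of all these. We quote only standard facts about elliptic boundary problems,
Fredholm determinants, spectral flow and winding numbers.

Section \ref{sec2} sets up the boundary value problems. Section \ref{sec3}
contains the reflection argument, and Section \ref{sec4} deduces \eqref{main1}.
In Section \ref{sec5} the spectral flow is written as a winding number, and
\eqref{main2} follows in Section \ref{sec6}.

\section{Dirac operators on the cut manifold and their boundary conditions}
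\label{sec2}

We first fix notation. Let $D$ be a symmetric Dirac operator on a Hermitian
bundle $E\to M$. On a product collar $[-3\eps,3\eps]\times N$, with $x\ge0$ on
$M^+$, we assume
\[
 D=\gamma\bigl(\tfrac{d}{dx}+A\bigr),\qquad
 \gamma^2=-I,\quad\gamma^*=-\gamma,\quad\gamma A=-A\gamma,
\]
where the bundle map $\gamma$ and the self--adjoint elliptic operator $A$ do not
depend on $x$. Components of $M$ which miss $N$ cancel from the theorem, so we
discard them. Let $P_{>0}$ be the positive spectral projection of $A$.

\begin{definition}\label{grass}
$\Gr(A)$ consists of the pseudodifferential orthogonal projections $P$ of order
$0$ in $L^2(E_{|N})$ such that $\gamma P\gamma^*=I-P$ and $(P_{>0},P)$ is a
Fredholm pair. It carries the topology of the operator norm on $L^2(E_{|N})$.
\end{definition}

By \cite[Prop.~3.1]{ASS}, the Fredholm condition is equivalent to
$\|P-P_{>0}\|_\ess<1$, where $\|\cdot\|_\ess$ is the norm modulo compact
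operators.

Let $\mcut=M^+\sqcup M^-$. On the collar we identify a section $u$ with
$(u(x),u(-x))$, $0\le x\le3\eps$. Then $D$ becomes $\tga(\frac d{dx}+\tA)$, with
$\tga=\gamma\oplus(-\gamma)$ and $\tA=A\oplus(-A)$. For $u$ in the Sobolev space
$H^1=H^1(\mcut,E)$ put $ru=(u(0+),u(0-))$. Green's formula reads
\begin{equation}\label{green}
 \langle Du,v\rangle-\langle u,Dv\rangle=-\langle\tga\,ru,rv\rangle .
\end{equation}
Define $\tP_{>0}$ and $\Gr(\tA)$ as above, using $\tga$, $\tA$ and the bundle
$E_{|N}\oplus E_{|N}$ over $N$. For $B\in\Gr(\tA)$ let $D_B$ be $D$ on the domain
$\{u\in H^1\mid Bru=0\}$. All these operators act in the same space $L^2(M,E)$.
If $P\in\Gr(A)$, then $B=P\oplus(I-P)$ lies in $\Gr(\tA)$, and $D_B$ is the
direct sum of $D_P$ on $M^+$ and $D_{I-P}$ on $M^-$.

We use the following standard facts.

\smallskip
(a) \emph{If $u,Du\in L^2$ and $Bru=0$, then $u\in H^1$; and $D_B$ is
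self--adjoint} \cite{Se}. We recall the reason, since $B$ may couple the two
sides. If $u,Du\in L^2$, then $ru\in H^{-1/2}$ and
$(I-\tP_{>0})ru\in H^{1/2}$, and $u\in H^1$ as soon as $ru\in H^{1/2}$
\cite[Thm.~1.7]{BB}. If also $Bru=0$, then $(I+B-\tP_{>0})ru\in H^{1/2}$. The
operator $I+B-\tP_{>0}$ is elliptic because $\|B-\tP_{>0}\|_\ess<1$, so
$u\in H^1$. By Green's formula $D_B$ is symmetric and each $u\in\dom D_B^*$
satisfies $Bru=0$.

\smallskip
(b) The Calder\'on projector $P_{M^\pm}$ is the orthogonal projection onto the
space $L_\pm\subset L^2(E_{|N})$ of boundary values of $H^{1/2}$--solutions of
$Du=0$ on $M^\pm$. \emph{Such a solution is determined by its boundary value. The
projections $P_{M^+}$ and $I-P_{M^-}$ lie in $\Gr(A)$ and differ from $P_{>0}$ by
compact operators} \cite{BW}, \cite[Prop.~4.1]{Gr}. In view of (a), $r$ is
therefore an isomorphism
\begin{equation}\label{kernel}
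 \ker D_B\cong\ker B\cap(L_+\oplus L_-).
\end{equation}

\smallskip
(c) \emph{For each of the three operators in the theorem, the $\eta$--function
$\sum_{\lambda\ne0}\sign(\lambda)|\lambda|^{-s}$ continues meromorphically to
$\C$} \cite{APS,Gr}. As in \cite{KL}, the $\eta$--invariant is its constant
Laurent coefficient at $s=0$. We need (c) only so that the terms of the theorem
are defined.

\smallskip
(d) Let $D_t$ be a path of self--adjoint operators whose resolvents are compact
and norm continuous. Subdivide the parameter interval so that for each piece
there is an $a>0$ with $\pm a\notin\spec D_t$ throughout the piece. The
\emph{spectral flow} is the sum of the increments of $\rank1_{[0,a]}(D_t)$ over
the pieces. \emph{It is additive under concatenation and direct sums, invariant
under homotopies with fixed endpoints, and zero if $\dim\ker D_t$ is constant}
\cite{BLP}. The eigenvalue $0$ is counted with the positive ones, which is the
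convention of \cite{KL}.

\smallskip
The next lemma provides the continuity we need. Norm continuity of the resolvent
is known from \cite{BLP}. We write $\|\cdot\|_p$ for the Schatten norms, so that
$\|\cdot\|_1$ is the trace norm.

\begin{lemma}\label{cont}
Let $B\in\Gr(\tA)$ and $p=2\dim M$.
\begin{enumerate}
\item There is a constant $c$ such that
\begin{equation}\label{est}
 \|ru\|\le c\,(\|u\|+\|Du\|+\|Bru\|),\qquad u\in H^1,
\end{equation}
all norms being $L^2$--norms. If $\|B-B'\|\le1/(2c)$, then
$\|ru\|\le2c(\|u\|+\|Du\|)$ on $\dom D_{B'}$.
\item The map $B\mapsto(D_B+i)^{-1}$ is continuous for $\|\cdot\|_p$.
\item If $f$ is a rapidly decreasing Borel function on $\R$, then
$\|f(D_B)\|_1\le c_B\sup|(\lambda+i)^pf(\lambda)|$. If $f$ is also continuous,
then $\tr f(D_B)$ is continuous in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Pi=1_{(\nu,\infty)}(\tA)$, $\nu>0$. Since $\Pi\to0$ strongly as
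$\nu\to\infty$, we can fix $\nu$ so that $(I-B)\Pi=(\tP_{>0}-B)\Pi$ has norm
$q<1$. Then
\[
 (1-q)\|\Pi y\|\le\|B\Pi y\|\le\|By\|+\|(I-\Pi)y\| ,
\]
so it suffices to bound $(I-\Pi)ru$. Let $v(x)=\beta(x)(I-\Pi)u(x)$, where
$\beta\in C_c^\infty[0,3\eps)$ and $\beta(0)=1$. As
$\langle\tA v,v\rangle\le\nu\|v\|^2$, we have
\[
 \|(I-\Pi)ru\|^2=-2\Re\int\langle v'(x),v(x)\rangle\,dx
 \le2\|v'+\tA v\|\,\|v\|+2\nu\|v\|^2 .
\]
Since $v'+\tA v=(I-\Pi)(\beta'u-\beta\tga Du)$, this proves \eqref{est}. The
second claim follows because $Bru=(B-B')ru$ on $\dom D_{B'}$.

(2) For $u\in\dom D_{B'}$ and $v\in\dom D_B$, the vector $\tga(I-B)ru$ lies in
$\im B$ and is orthogonal to $rv$. So the right side of \eqref{green} is
$\langle\tga(B'-B)ru,rv\rangle$, which means that
\[
 (D_B+i)^{-1}-(D_{B'}+i)^{-1}
 =\bigl(r(D_B-i)^{-1}\bigr)^*\;\tga(B'-B)\;r(D_{B'}+i)^{-1}.
\]
The operators $(D_B\pm i)^{-1}$ and $r(D_B-i)^{-1}$ factor through $H^1(\mcut)$
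and $H^{1/2}(N)$ respectively, so their $p$--norms are finite. By (1),
$r(D_{B'}+i)^{-1}$ stays bounded as $B'\to B$.

(3) Write $f(D_B)=g(D_B)(D_B+i)^{-p}$ with $g(\lambda)=(\lambda+i)^pf(\lambda)$.
The second factor is trace norm continuous by (2) and H\"older's inequality. If
$g\in C_0(\R)$, the first is norm continuous.
\end{proof}

\section{The $\eta$--invariant and the reflection of the collar}\label{sec3}

In this section we compare $\eta$--invariants for boundary conditions which are
preserved by reflection. Define a unitary operator $T$ on $L^2(M,E)$ by
\[
 (Tu)(x)=\gamma u(-x)\ \text{ on the collar},\qquad Tu=u\ \text{ elsewhere}.
\]
If $u\in H^1$ has compact support in $\{|x|<3\eps\}$, then $DTu=-TDu$ and
$rTu=T_Nru$, where $T_N(y_+,y_-)=(\gamma y_-,\gamma y_+)$.

\begin{definition}
A projection $B\in\Gr(\tA)$ is \emph{invariant} if it commutes with $T_N$.
\end{definition}

For example, $P\oplus(I-P)$ is invariant for every $P\in\Gr(A)$, because
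$\gamma P=(I-P)\gamma$.

Fix invariant projections $B_0,B_1$ and write $D_j=D_{B_j}$. Let $\cF$ be the
space of functions
\[
 f(\lambda)=c+\int\varphi(\xi)e^{i\xi\lambda}\,d\xi,\qquad
 c\in\C,\quad\varphi\in C_c^\infty(-\eps,\eps),
\]
and put $\check f(\lambda)=f(-\lambda)$.

\begin{lemma}\label{reflect}
For $f,g\in\cF$,
\begin{equation}\label{key}
 T\,g(D_0)\bigl(f(D_1)-f(D_0)\bigr)\,T^*
 =\check g(D_0)\bigl(\check f(D_1)-\check f(D_0)\bigr).
\end{equation}
In particular, $\tr f(D_1)=\tr f(D_0)$ if $f\in\cF$ is odd.
\end{lemma}

\begin{proof}
Although the boundary conditions are not local, waves travel with speed at most
$1$ in the direction normal to $N$. Indeed, let $\varrho=|x|$ on the collar and
$\varrho=3\eps$ elsewhere. For $\kappa\in\R$, multiplication by
$e^{2\kappa\varrho}$ preserves $H^1$ and does not change boundary values, so it
preserves $\dom D_j$. For $u\in\dom D_j$ and $u_\xi=e^{i\xi D_j}u$ we get
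\[
 \Bigl|\frac d{d\xi}\|e^{\kappa\varrho}u_\xi\|^2\Bigr|
 =\bigl|\langle[D,e^{2\kappa\varrho}]u_\xi,u_\xi\rangle\bigr|
 \le2|\kappa|\,\|e^{\kappa\varrho}u_\xi\|^2 .
\]
Hence $\|e^{\kappa\varrho}u_\xi\|\le e^{|\kappa\xi|}\|e^{\kappa\varrho}u\|$, and
this extends to all $u\in L^2$. Letting $\kappa\to\pm\infty$ shows that
$e^{i\xi D_j}$ moves supports by at most $|\xi|$ in the variable $\varrho$.

Let $|\xi|<\eps$. We draw two conclusions, first for smooth $u$ vanishing near
$N$ and then for $u\in L^2$ by density. Both use the uniqueness of solutions of
$\partial_\xi v=\pm iD_jv$.
\begin{enumerate}
\item[(i)] If $u$ is supported in $\{\varrho\ge\eps\}$, then $e^{i\xi D_0}u$
vanishes near $N$ and so satisfies both boundary conditions. Thus
$e^{i\xi D_1}u=e^{i\xi D_0}u$.
\item[(ii)] If $u$ is supported in $\{\varrho\le2\eps\}$, then $e^{i\xi D_j}u$
stays in the open collar. As $B_j$ is invariant, $Te^{i\xi D_j}u$ lies in
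$\dom D_j$ and solves $\partial_\xi v=-iD_jv$. Thus
$Te^{i\xi D_j}u=e^{-i\xi D_j}Tu$.
\end{enumerate}
For $|\zeta|,|\xi|<\eps$ put
$V(\zeta,\xi)=e^{i\zeta D_0}(e^{i\xi D_1}-e^{i\xi D_0})$. Then
\[
 TV(\zeta,\xi)=V(-\zeta,-\xi)T .
\]
On sections supported in $\{\varrho\ge\eps\}$ both sides vanish by (i), and on
sections supported in $\{\varrho\le\eps\}$ we apply (ii) twice. Integration in
$\zeta$ and $\xi$ gives \eqref{key}; the constant term of $g$ corresponds to
$\zeta=0$. An odd $f\in\cF$ is a Schwartz function, and the last claim follows by
taking traces with $g=1$.
\end{proof}

Choose a real, even $\psi\in C_c^\infty(-\eps,\eps)$ which equals $1$ near $0$,
and set
\[
 \chi(\lambda)=\frac1\pi\int\psi(\xi)\,\frac{\sin\xi\lambda}{\xi}\,d\xi,\qquad
 h(\lambda)=\begin{cases}\phantom{-}1-\chi(\lambda),&\lambda\ge0,\\
                         -1-\chi(\lambda),&\lambda<0.\end{cases}
\]
The function $\chi$ is real and odd, and $\chi'$ is a Schwartz function with
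integral $2$. So $h$ is rapidly decreasing, and we may define
\begin{equation}\label{delta}
 \delta=\delta(B_0,B_1)=\tfrac12\bigl(\tr h(D_1)-\tr h(D_0)\bigr).
\end{equation}

\begin{lemma}\label{mellin}
For $0<\sigma\le1$ we have $\tr h(\sigma D_1)-\tr h(\sigma D_0)=2\delta$. If the
$\eta$--functions of $D_0$ and $D_1$ continue meromorphically, then
$\etab(D_1)-\etab(D_0)=\delta$.
\end{lemma}

\begin{proof}
For $0<\sigma\le1$ the function
\[
 h(\sigma\lambda)-h(\lambda)=\chi(\lambda)-\chi(\sigma\lambda)
 =\int\frac{\psi(\xi)-\psi(\xi/\sigma)}{\pi i\,\xi}\,e^{i\xi\lambda}\,d\xi
\]
is odd and belongs to $\cF$. So the first claim follows from Lemma
\ref{reflect}.

Let $k=\dim\ker D_1-\dim\ker D_0$ and
$G(\sigma)=\tr h(\sigma D_1)-\tr h(\sigma D_0)-k$. Only nonzero eigenvalues
contribute to $G$, so it decreases rapidly as $\sigma\to\infty$. For $\Re s$
large, termwise integration gives
\[
 m(s)\bigl(\eta(D_1;s)-\eta(D_0;s)\bigr)
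 =s\int_0^\infty\sigma^{s-1}G(\sigma)\,d\sigma
 =2\delta-k+s\int_1^\infty\sigma^{s-1}G(\sigma)\,d\sigma ,
\]
where
$m(s)=s\int_0^\infty\sigma^{s-1}h(\sigma)\,d\sigma
=\int_0^\infty\sigma^s\chi'(\sigma)\,d\sigma$. The right side is entire, while
$m$ is holomorphic for $\Re s>-1$ with $m(0)=1$. Hence the difference of the
$\eta$--functions is regular at $0$, with value $2\delta-k$.
\end{proof}

We come to the main step. Recall that the Fredholm determinant is
multiplicative, invariant under conjugation, and continuous in the trace norm.

\begin{prop}\label{half}
$2\delta(B_0,B_1)\in\Z$.
\end{prop}

\begin{proof}
Put $w=e^{i\pi h}=-e^{-i\pi\chi}$. Then $w-1$ is a Schwartz function and
$\check w=\overline w$, so
$w(\lambda)=1+\int\varphi(\xi)e^{i\xi\lambda}d\xi$ with a real Schwartz function
$\varphi$. The unitaries $W_j=w(\sigma D_j)$ have determinant
$e^{i\pi\tr h(\sigma D_j)}$. By Lemma \ref{mellin},
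\begin{equation}\label{det}
 \det(W_0^*W_1)=\det(W_1W_0^*)=e^{2\pi i\delta},\qquad0<\sigma\le1 .
\end{equation}

We approximate $w(\sigma\lambda)$ by
\[
 f_\sigma(\lambda)
 =1+\int\psi(\xi)\,\sigma^{-1}\varphi(\xi/\sigma)\,e^{i\xi\lambda}\,d\xi .
\]
This function lies in $\cF$, and $\check f_\sigma=\overline{f_\sigma}$. As
$\sigma\to0$, the function $(1-\psi(\xi))\sigma^{-1}\varphi(\xi/\sigma)$ tends to
$0$ in the Schwartz topology, since $\psi=1$ near $0$. So does its Fourier
transform $w(\sigma\lambda)-f_\sigma(\lambda)$. By Lemma \ref{cont}(3), the
operators $Y_j=f_\sigma(D_j)$ satisfy $\|Y_j-W_j\|_1\to0$.

Equation \eqref{key} with $f=f_\sigma$ and $g=\check f_\sigma$ says that
\[
 T\,Y_0^*(Y_1-Y_0)\,T^*=Y_0(Y_1^*-Y_0^*).
\]
All factors stay bounded in operator norm, so replacing $Y_j$ by $W_j$ changes
each side by $o(1)$ in trace norm. Since the $W_j$ are unitary, we obtain
$\|TW_0^*W_1T^*-W_0W_1^*\|_1\to0$, that is,
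\[
 \bigl\|\,(W_1W_0^*)\;T(W_0^*W_1)T^*-I\,\bigr\|_1\longrightarrow0 .
\]
By \eqref{det}, the product in this formula has determinant $e^{4\pi i\delta}$
for every $\sigma$. Hence $e^{4\pi i\delta}=1$.
\end{proof}

\begin{theorem}\label{flow}
If $B_t$, $0\le t\le1$, is a continuous path of invariant projections, then
$\delta(B_0,B_1)=\SF(D_{B_t})_{t\in[0,1]}$.
\end{theorem}

\begin{proof}
The function $F(t)=\delta(B_0,B_t)-\SF(D_{B_s})_{s\in[0,t]}$ vanishes at $0$ and
takes values in $\frac12\Z$. It suffices to show that it is continuous. On a
closed piece of a subdivision as in (d), it equals a constant plus
\[
 \tr\bigl(\tfrac12h-1_{[0,a]}\bigr)(D_{B_t}).
\]
The jumps of $\frac12h$ and $1_{[0,a]}$ at $0$ cancel. The spectra avoid a fixed
neighborhood of $a$, so we can remove the jump at $a$ without changing the trace.
Now Lemma \ref{cont}(3) applies.
\end{proof}

\begin{remark}
The factor $2$ in Proposition \ref{half} is needed. Take $D=i\frac d{dx}$ on a
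circle and let $N$ consist of two points. Transmission with a change of sign at
one of the points is an invariant condition, and it changes $\etab$ from
$\frac12$ to $0$.
\end{remark}

\section{The gluing formula I}\label{sec4}

To prove \eqref{main1} we join $P_{M^+}\oplus(I-P_{M^+})$ to the transmission
condition without spectral flow. We use the path of \cite{BL} and
\cite[Sec.~5]{KL}. With $S=2P_{M^+}-I$, put
\[
 J_0=\begin{pmatrix}S&0\\0&-S\end{pmatrix},\quad
 J_1=\begin{pmatrix}0&-I\\-I&0\end{pmatrix},\quad
 Q_\theta=\tfrac12\bigl(I+\cos\theta\,J_0+\sin\theta\,J_1\bigr),
\]
for $0\le\theta\le\frac\pi2$. Then $Q_0=P_{M^+}\oplus(I-P_{M^+})$. The kernel of
$Q_{\pi/2}$ is the diagonal, so $D_{Q_{\pi/2}}$ is the operator $D$ on the closed
manifold $M$.

\begin{lemma}\label{path}
Each $Q_\theta$ is an invariant element of $\Gr(\tA)$, and
$\ker D_{Q_\theta}\cong L_+\cap L_-$.
\end{lemma}

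\begin{proof}
The self--adjoint involutions $J_0,J_1$ anticommute with each other and with
$\tga$, and they commute with $T_N$. So $Q_\theta$ is a pseudodifferential
orthogonal projection which commutes with $T_N$ and satisfies
$\tga Q_\theta\tga^*=I-Q_\theta$. The Fredholm condition holds because
$\|Q_\theta-Q_0\|=\sin\frac\theta2<1$ and $Q_0-\tP_{>0}$ is compact.

If $(y_+,y_-)\in L_+\oplus L_-$, then $Sy_+=y_+$, and the equation
$Q_\theta(y_+,y_-)=0$ reads
\[
 y_+=\tan(\theta/2)\,y_-,\qquad \sin\theta\;y_+=(I-\cos\theta\,S)\,y_- .
\]
These force $y_-\in L_+$: use the first equation if $\theta>0$ and the second if
$\theta=0$. Conversely, if $y_-\in L_+\cap L_-$ and $y_+$ is defined by the first
equation, then the second holds. Now use \eqref{kernel}.
\end{proof}

\begin{proof}[Proof of \eqref{main1}]
Follow the path $P_t\oplus(I-P_t)$ and then the path $Q_\theta$. The result is a
path of invariant projections from $P\oplus(I-P)$ to $Q_{\pi/2}$. By Lemma
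\ref{mellin} and Theorem \ref{flow}, its spectral flow equals
\[
 \etab(D,M)-\etab(D_P,M^+)-\etab(D_{I-P},M^-).
\]
The first part of the path contributes $\SF(D_{P_t},M^+)+\SF(D_{I-P_t},M^-)$. The
second contributes $0$ by Lemma \ref{path}.
\end{proof}

The constant path $P_t=P_{M^+}$ gives the last assertion of the theorem.

\section{Winding number and spectral flow}\label{sec5}

It remains to express the spectral flow in terms of boundary data. We keep the
conventions of \cite[Sec.~6]{KL}.

Let $\UF$ be the set of unitaries on a given Hilbert space whose essential
spectrum misses $-1$. Given a continuous path $U_t$ in $\UF$, subdivide the
parameter interval so that for each piece there is an $a\in(0,\pi)$ with the
following property: the arc $\{-e^{i\alpha}\mid|\alpha|\le a\}$ misses the
essential spectrum of $U_t$, and its endpoints miss the spectrum. Let
\begin{equation}\label{count}
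 n(t)=\sum_{0<\alpha<a}\dim\ker(U_t+e^{i\alpha}).
\end{equation}
The \emph{winding number} $\wind(U_t)$ is the sum of the increments of $n(t)$
over the pieces. It is homotopy invariant, and additive under concatenation and
direct sums \cite{BF,BLP}.

Let $\cE_{\pm i}\subset L^2(E_{|N})$ be the eigenspaces of $\gamma$. An
orthogonal projection with $\gamma P\gamma^*=I-P$ has the form
\[
 P=\frac12\begin{pmatrix}I&\Phi(P)^*\\\Phi(P)&I\end{pmatrix}
 \quad\text{on }\cE_i\oplus\cE_{-i},
\]
where $\Phi(P):\cE_i\to\cE_{-i}$ is unitary. Its image and kernel are the graphs
of $\Phi(P)$ and $-\Phi(P)=\Phi(I-P)$. For two such projections put
$U=\Phi(P)\Phi(Q)^*$. Then
\begin{equation}\label{dict}
 \|P-Q\|_\ess=\tfrac12\|U-I\|_\ess,\qquad \ker P\cap\im Q\cong\ker(U+I).
\end{equation}
In particular, $(P,Q)$ is a Fredholm pair exactly when $U\in\UF$. We write
$\tPhi$ for the same construction with $\tga$ in place of $\gamma$.

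\begin{lemma}\label{sfwind}
Let $B_t$ be a continuous path in $\Gr(\tA)$ and
$U_t=\tPhi(B_t)\tPhi(P_{M^+}\oplus P_{M^-})^*$. Then
$\SF(D_{B_t})=-\wind(U_t)$.
\end{lemma}

\begin{proof}
We use the rotations $B^\alpha=e^{\alpha\tga/2}Be^{-\alpha\tga/2}$, familiar from
the normalization of the Maslov index \cite{CLM}. We claim that for
$B\in\Gr(\tA)$ and small $\alpha\ne0$, all small eigenvalues $\lambda$ of
$D_{B^\alpha}$ satisfy $\lambda\alpha>0$.

Otherwise there are unit eigenvectors $u_n$ of $D_{B^{\alpha_n}}$, with
eigenvalues $\lambda_n\to0$, such that $0\ne\alpha_n\to0$ and
$\lambda_n\alpha_n\le0$. The resolvents converge in norm to a compact operator,
so a subsequence of $u_n$ converges to a unit vector $u\in\ker D_B$. By Lemma
\ref{cont}(1) the $ru_n$ are bounded, so $Bru_n=(B-B^{\alpha_n})ru_n\to0$.
Applying \eqref{est} to $u_n-u$ gives $ru_n\to ru$. Write
$ru_n=e^{\alpha_n\tga/2}y_n$ with $y_n\in\ker B$. Since $\tga y_n\perp ru$,
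Green's formula gives
\[
 \lambda_n\langle u_n,u\rangle=\sin(\alpha_n/2)\,\langle y_n,ru\rangle .
\]
Thus $\lambda_n/\sin(\alpha_n/2)\to\|ru\|^2$, which is positive by
\eqref{kernel}. This contradiction proves the claim.

Now take a piece $[t_0,t_1]$ and a number $a$ as in \eqref{count}. We have
$\tPhi(B_t^\alpha)=e^{-i\alpha}\tPhi(B_t)$. By (b) and \eqref{dict}, the
projections $B_t^\alpha$ lie in $\Gr(\tA)$ for $0\le\alpha\le a$, and
\[
 \dim\ker D_{B_t^\alpha}=\dim\ker(U_t+e^{i\alpha}).
\]
For fixed $t$ this is nonzero for only finitely many $\alpha\in[0,a]$, and by the
claim the eigenvalues pass upwards through $0$ at each of them. A kernel at
$\alpha=0$ contributes no spectral flow, and there is no kernel at $\alpha=a$.
Hence $\SF(D_{B_t^\alpha})_{\alpha\in[0,a]}=n(t)$. Homotopy invariance on the
rectangle $[t_0,t_1]\times[0,a]$, whose side $\alpha=a$ consists of invertible
operators, gives $\SF(D_{B_t})_{t\in[t_0,t_1]}=n(t_0)-n(t_1)$. Summing over the
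pieces proves the lemma.
\end{proof}

\section{The gluing formula II}\label{sec6}

We recall the triple index of \cite[Sec.~6]{KL} in the case which occurs in the
theorem.

\begin{definition}\label{triple}
Let $P,Q,R\in\Gr(A)$ be pairwise Fredholm, with $P-R$ compact. Choose paths $f$
and $g$ in $\UF$, from $I$ to $\Phi(P)\Phi(Q)^*$ and from $I$ to
$\Phi(Q)\Phi(R)^*$, such that $fg-I$ is compact throughout. Then
\[
 \tau_\mu(P,Q,R)=\wind(fg)-\wind(f)-\wind(g).
\]
\end{definition}

The choice of paths does not matter. Two choices differ by a pair of loops $f,g$
based at $I$. For such a pair, $f=(fg)g^{-1}$ is homotopic in $\UF$ to the
concatenation of $fg$ and $g^{-1}$, so $\wind(f)=\wind(fg)-\wind(g)$.

\begin{proof}[Proof of \eqref{main2}]
Put
\[
 f_t=\Phi(I-P_{M^-})\Phi(P_t)^*,\qquad g_t=\Phi(P_t)\Phi(P_{M^+})^*,
\]
and apply Lemma \ref{sfwind} to $B_t=P_t\oplus(I-P_t)$. Changing $\gamma$ to
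$-\gamma$ interchanges $\cE_i$ and $\cE_{-i}$, so
$\tPhi(P\oplus Q)=\Phi(P)\oplus\Phi(Q)^*$. Therefore
\[
 U_t=g_t\oplus\Phi(P_t)^*\Phi(I-P_{M^-}).
\]
The second summand is unitarily equivalent to $f_t$, and hence
\begin{equation}\label{last}
 \SF(D_{P_t},M^+)+\SF(D_{I-P_t},M^-)=-\wind(f_t)-\wind(g_t).
\end{equation}

The product $K=f_tg_t$ does not depend on $t$, and $K-I$ is compact by (b).
Moreover $(f_1,g_1)=(K,I)$. Join $I$ to $K$ by unitaries $K_t$ with $K_t-I$
compact. In Definition \ref{triple} we may use the pair of paths $(K_t,I)$
followed by $(f_{1-t},g_{1-t})$. The first part contributes $0$, and on the
second the product is constant. Thus
\[
 \tau_\mu(I-P_{M^-},P,P_{M^+})=\wind(f_t)+\wind(g_t).
\]
Together with \eqref{last}, this completes the proof of the theorem.
\end{proof}

\begin{remark}
A path $P_t$ exists for every $P\in\Gr(A)$, so the formula with the triple index
holds on the whole Grassmannian. Indeed, $-1$ is at most an isolated point of the
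spectrum of $U=\Phi(P)\Phi(P_{M^+})^*$, and one can take
$\Phi(P_t)=e^{(1-t)\log U}\Phi(P_{M^+})$ with arguments in $(-\pi,\pi]$. These
operators are pseudodifferential, because the operators of order $0$ are closed
under holomorphic functional calculus.
\end{remark}

\end{document}
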